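# Sharp weak convergence rates for finite element approximations of linear stochastic evolution equations with additive Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak orders of standard discretizations of the stochastic heat, Volterra and wave equations under a Hilbert–Schmidt condition on the noise alone. The noise is any centred square-integrable Lévy process, and the test function only needs a bounded second derivative. For the wave equation, the additional hypotheses of Kovács, Lindner and Schilling can be dropped when the regularity index is at most one and the time integrator is non-resonant. Counterexamples show that both restrictions are needed, and we find the orders that hold without them. We also raise the spatial order for elements of degree at least two. For the parabolic equations the logarithmic loss disappears, except for the heat equation with trace-class noise. There the optimal spatial bound is $h^2(\log\log(1/h))^2$.

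## 1 Introduction

Let $\mathcal O\subset\mathbb R^d$ be a bounded convex domain, $H=L^2(\mathcal O)$, and $\Lambda=-\Delta$ with Dirichlet boundary conditions. Let $L$ be a centred square-integrable Lévy process with covariance operator $Q$. We study the heat equation

$$dX+\Lambda X\,dt=dL,\tag{1.1}$$

the Volterra equation

$$dX+\Big(\int_0^t\frac{(t-s)^{\rho-2}}{\Gamma(\rho-1)}\Lambda X(s)\,ds\Big)dt=dL,\qquad 1<\rho<2,\tag{1.2}$$

and the wave equation

$$d\dot X+\Lambda X\,dt=dL.\tag{1.3}$$

Put $\rho=1$ for (1.1) and (1.3). The only regularity assumption on the noise is

$$\sigma:=\|\Lambda^{(\beta-1/\rho)/2}Q^{1/2}\|_{\mathscr L_2(H)}<\infty\quad\text{for some }\beta>0.\tag{1.4}$$

Let $\tilde X$ be a finite element approximation with mesh size $h$ and time step $k$. For $g\in C^2(H,\mathbb R)$ with bounded second derivative, the weak error is

$$e=\mathbb E\big(g(\tilde X(T))-g(X(T))\big).$$

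The closest earlier work is by Kovács, Lindner and Schilling [14], who consider pure jump noise. For (1.1) and (1.2) with $\beta\le1/\rho$, they obtain the bound $C(h^{2\beta}+k^{\rho\beta})|\log(h^{2/\rho}+k)|$. For (1.3), with methods of classical orders $r$ in space and $p$ in time, their Theorem 5.3 gives

$$|e|\le C\big(h^{\min(2\beta\frac r{r+1},\,r)}+k^{\min(2\beta\frac p{p+1},\,1)}\big).\tag{1.5}$$

Besides (1.4), that theorem requires one of the conditions

$$\sup_x\|\Lambda^{\beta/2}g''(x)\Lambda^{-\beta/2}\|<\infty,\qquad \int\|\Lambda^{-1/2}y\|\,\|\Lambda^{\beta-1/2}y\|\,\nu(dy)<\infty,\tag{1.6}$$

where $\nu$ is the Lévy measure. The earlier result for Wiener noise [13] assumes instead that $\Lambda^{\beta-1/2}Q\Lambda^{-1/2}$ is of trace class.

For the wave equation we prove in Theorem 5.2, without (1.6), that

$$|e|\le C\big(h^{\min((\beta+\min(\beta,1))\frac q{q+1},\,r)}+k^{\min(2\beta\frac p{p+1},\,1)}\big).\tag{1.7}$$

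Here $q=r$ under the finite element hypothesis of [14], and $q=2r-2$ under the usual energy-norm approximation property. The integrator must be non-resonant, as backward Euler and Crank–Nicolson are. For every other $A$-stable integrator the temporal order is exactly $\min(\beta,1)$. Theorem 5.4 gives matching lower bounds, with $q=2r-2$. In particular, (1.5) is false without an additional condition when $r=2$ and $1<\beta<2$, even for rank-one Wiener noise and quadratic $g$.

For the parabolic equations, Theorem 4.2 gives

$$|e|\le C\big(h^{2\min(\beta,1)}+k^{\min(\rho\beta,1)}\big)$$

for every $\beta>0$, unless $\rho=\beta=1$. In that case $h^2$ must be multiplied by $(\log\log(1/h))^2$. This factor is optimal under the finite element hypothesis of [14]. One factor $\log\log(1/h)$ is needed even for piecewise linear elements on a uniform grid. We do not know whether the square is needed for piecewise polynomial spaces.

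Work since [14] has mainly widened the class of equations. Parabolic equations with jumps are treated in [4, 5, 8], semilinear Volterra equations in [2], and semilinear wave equations with Wiener noise in [9, 11, 12]. To our knowledge, these papers contain neither (1.7) under (1.4) alone nor the exact parabolic bounds.

Our starting point is the duality approach to weak errors, used in [3] for Wiener noise and in [4, 5] for jumps. The new observation is that, for a linear equation, duality pairs the deterministic error with a *time-independent* Lipschitz function of the exact solution kernel. This composition retains up to one time derivative. The deterministic error can therefore be measured in a negative Sobolev norm in time. The first condition in (1.6) is the price of using a negative norm in space instead.

Section 2 fixes the setting, and Section 3 contains the error representation. Sections 4 and 5 treat the parabolic equations and the wave equation. The appendix describes the spline spaces used for the lower bounds.

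## 2 Setting and preliminaries

**General notation.** Let $(\varphi_j)$ be an orthonormal eigenbasis of $\Lambda$ with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$, and write $x_j=\langle x,\varphi_j\rangle$. Put $\Theta=\Lambda^{1/2}$. The space $\dot H^\alpha$ has norm $|x|_\alpha=\|\Theta^\alpha x\|$ and inner product $\langle\cdot,\cdot\rangle_\alpha$. Spaces are complexified when necessary.

Throughout, $0<h\le1$, $k=T/N\le1$ and $t_n=nk$. Positive constants $C,c$ do not depend on $h$ or $k$. A *test function* is a $g\in C^2(H,\mathbb R)$ with $\|g''\|_\infty<\infty$. Initial values are $\mathcal F_0$-measurable.

### 2.1 The driving Lévy process

Under (1.4), $L$ can be realized in $V=\dot H^{\beta-1/\rho}$ with $\mathbb E\|L(1)\|_V^2=\sigma^2$; see [14, Remarks 2.2 and 5.4]. We take this as our assumption: $L$ is a centred square-integrable $V$-valued Lévy process with respect to a filtration $(\mathcal F_t)$. It may have a Wiener part $W$.

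Let $\gamma$ be the law of $W(1)$ and $\nu$ the Lévy measure, so that $\sigma^2=\int_V\|y\|_V^2\,(\nu+\gamma)(dy)$. A *kernel* is a strongly measurable map $K:(0,T]\to\mathscr L(V,H)$ with

$$[K]^2:=\sup_{\|y\|_V\le1}\int_0^T\|K(t)y\|^2dt<\infty.$$

Itô's isometry [18, Chapter 8] gives

$$\mathbb E\Big\|\int_0^TK(T-s)\,dL(s)\Big\|^2=\int_V\int_0^T\|K(t)y\|^2dt\,(\nu+\gamma)(dy)\le\sigma^2[K]^2.\tag{2.1}$$

### 2.2 Finite element spaces

Let $S_h\subset\dot H^1$ be finite-dimensional. Let $P_h:\dot H^{-1}\to S_h$ be the generalized $L^2$-projection, $\Pi_h$ the Ritz projection, $\Lambda_h$ the discrete Laplacian, and $\Theta_h=\Lambda_h^{1/2}$. As in [14], we assume for an integer $r\ge2$ that

$$\|(I-\Pi_h)v\|\le Ch^s|v|_s,\qquad1\le s\le r.\tag{2.2}$$

This is normally derived, by interpolation and duality [19, Chapter 1], from

$$|(I-\Pi_h)v|_1\le Ch^{r-1}|v|_r.\tag{2.3}$$

Set $q=2r-2$ if (2.3) holds, and $q=r$ otherwise. No inverse inequality is assumed.

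Put $G=\Lambda^{-1}$, $G_h=\Lambda_h^{-1}P_h$ and $D=G-G_h=(I-\Pi_h)G$. These operators are self-adjoint on $H$. From (2.2) and $|Dv|_1^2=\langle Dv,v\rangle$ we get

$$\|Dv\|\le Ch|Dv|_1,\qquad|Dv|_1\le\min(|v|_{-1},Ch\|v\|).\tag{2.4}$$

Interpolation between $s=0$ and $s=1$ gives

$$\|\Theta_h^{-s}P_hv\|\le|v|_{-s},\qquad0\le s\le1.\tag{2.5}$$

## 3 An error representation formula

### 3.1 Formulation of the result

Let $K,\tilde K$ be kernels, $F=\tilde K-K$, and $\xi,\tilde\xi\in L^2(\Omega,\mathcal F_0;H)$. Set

$$X=\xi+\int_0^TK(T-s)\,dL(s),\qquad\tilde X=\tilde\xi+\int_0^T\tilde K(T-s)\,dL(s).$$

**Theorem 3.1.** *Let $g$ be a test function. Define $\Phi(z)=\mathbb E(g'(X+z)-g'(X))$ and $\Phi_0(z)=\mathbb E(g''(X)z)$. Then $e=\mathbb E(g(\tilde X)-g(X))$ satisfies*

$$\begin{aligned}e={}&\mathbb E\langle g'(X),\tilde\xi-\xi\rangle+\int_V\int_0^T\langle\Phi(K(t)y),F(t)y\rangle\,dt\,\nu(dy)\\&+\int_V\int_0^T\langle\Phi_0(K(t)y),F(t)y\rangle\,dt\,\gamma(dy)+\mathcal R,\end{aligned}$$

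*where $|\mathcal R|\le\frac12\|g''\|_\infty(\mathbb E\|\tilde\xi-\xi\|^2+\sigma^2[F]^2)$.*

Define the deterministic quantity

$$\mathcal P(K,F)=\sup\Big|\int_0^T\langle\Phi(K(t)y),F(t)y\rangle\,dt\Big|,$$

where the supremum runs over $\|y\|_V\le1$ and all $1$-Lipschitz maps $\Phi:H\to H$ with $\Phi(0)=0$. This class of maps is invariant under $\Phi\mapsto a^{-1}\Phi(a\,\cdot)$. Hence Theorem 3.1 implies

$$|e|\le\|g'(X)\|_{L^2}\|\tilde\xi-\xi\|_{L^2}+\|g''\|_\infty\Big(\|\tilde\xi-\xi\|_{L^2}^2+\sigma^2[F]^2+\sigma^2\mathcal P(K,F)\Big).\tag{3.1}$$

By density, it suffices to estimate $[F]$ and $\mathcal P$ for finite combinations $y$ of eigenfunctions.

To express optimality, let $\mathcal E$ be the supremum of $|e|$ over $\sigma\le1$ and $\|g''\|_\infty\le1$, with $\xi=\tilde\xi=0$. For the schemes below we write $\mathcal E(h,k)$. A zero argument means that the corresponding variable is not discretized.

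**Lemma 3.2.** *Let $g$ be a continuous quadratic form, or a bounded even test function with $g(0)=0$. For $y\in V$ put*

$$I(g,y)=\int_0^T\big(g(\tilde K(t)y)-g(K(t)y)\big)dt.$$

*Then $|I(g,y)|\le\|g''\|_\infty\|y\|_V^2\,\mathcal E$. In the quadratic case, $I(g,y)$ is the weak error for $L=L_0y$, where $L_0$ is any centred real Lévy process with $\mathbb EL_0(1)^2=1$.*

### 3.2 Proofs

*Proof of Theorem 3.1.* By Taylor's formula and (2.1), $e=\mathbb E\langle g'(X),\tilde X-X\rangle+\mathcal R$ with the stated bound on $\mathcal R$. We compute $\mathbb E\langle g'(X),\int_0^TF(T-s)\,dL(s)\rangle$ from the Lévy–Itô decomposition.

The jumps of norm greater than $\varepsilon$ form a finite Poisson process $\mathcal N$ on $[0,T]\times V$, independent of $\xi$ and of the rest of $L$. Mecke's formula [16, Theorem 4.1] states that

$$\mathbb E\sum_{(s,y)\in\mathcal N}\phi(\mathcal N,s,y)=\int_{\|y\|_V>\varepsilon}\int_0^T\mathbb E\,\phi(\mathcal N+\delta_{(s,y)},s,y)\,ds\,\nu(dy)$$

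whenever the right side converges absolutely. Apply it to $\phi=\langle g'(X),F(T-s)y\rangle$. Adding the point $(s,y)$ changes $X$ to $X+K(T-s)y$. Subtracting the compensator gives the $\nu$-integral in the theorem, restricted to $\|y\|_V>\varepsilon$. Now let $\varepsilon\to0$, using (2.1) and $\|\Phi(z)\|\le\|g''\|_\infty\|z\|$.

For the Wiener part, write $W=\sum_nw_ny^{(n)}$ with independent Brownian motions $w_n$. Let $(u_m)$ be an orthonormal basis of $L^2(0,T)$. The Wiener integrals of $K$ and $F$ are $\sum\zeta_{mn}a_{mn}$ and $\sum\zeta_{mn}b_{mn}$, where the $\zeta_{mn}$ are independent standard normal variables and

$$a_{mn}=\int_0^Tu_m(t)K(t)y^{(n)}dt,\qquad b_{mn}=\int_0^Tu_m(t)F(t)y^{(n)}dt.$$

Gaussian integration by parts gives $\mathbb E\,\zeta_{mn}\langle g'(X),b_{mn}\rangle=\langle\Phi_0(a_{mn}),b_{mn}\rangle$. Summing and using Parseval's identity yields the $\gamma$-integral. ∎

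*Proof of Lemma 3.2.* The quadratic case is Itô's isometry. Otherwise let $L_0$ be compound Poisson with symmetric jumps $\pm a$ at total rate $a^{-2}$, and put $g_a=a^2g(\cdot/a)$. Conditioning on the number of jumps gives $\mathbb Eg_a(X)=\int_0^Tg(K(t)y)\,dt+O(a^{-2})$, and likewise for $\tilde X$. Since $\|g_a''\|_\infty=\|g''\|_\infty$, the claim follows by letting $a\to\infty$ and rescaling. ∎

## 4 Applications to parabolic equations

### 4.1 The heat and Volterra equations

Let $1\le\rho<2$. The scheme of [14] is $X^0=P_hX_0$ and

$$X^n-X^{n-1}+k\sum_{j=1}^n\omega_{n-j}\Lambda_hX^j=P_h(L(t_n)-L(t_{n-1})),\qquad\sum_{j\ge0}\omega_j\zeta^j=\Big(\frac{1-\zeta}k\Big)^{1-\rho}.$$

For $\rho=1$ this is backward Euler. We use Laplace transforms as in [17], to which estimates of the type (4.4) are due.

The solution kernel is $E(t)=m_\Lambda(t)$, where $\hat m_\lambda(z)=z^{\rho-1}/(z^\rho+\lambda)$. The semidiscrete kernel is $E_h(t)=m_{\Lambda_h}(t)P_h$. The fully discrete kernel is $E_{h,k}(t)=\tilde m_{\Lambda_h}(t)P_h$, where $\tilde m_\lambda$ is constant on each $(t_{n-1},t_n]$. The scheme gives

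$$\sum_{n\ge1}\tilde m_\lambda(t_n)\zeta^n=\frac\zeta k\,\hat m_\lambda\Big(\frac{1-\zeta}k\Big),\qquad\hat{\tilde m}_\lambda(z)=\frac{w^\rho}{z(w^\rho+\lambda)},\quad w=\frac{1-e^{-kz}}k.\tag{4.1}$$

Put $F_1=E_h-E$ and $F_2=E_{h,k}-E_h$, extended by zero to $t\le0$.

Fix $\vartheta\in(\pi/2,\pi/\rho)$. For $|\arg z|\le\vartheta$ we have $|z^\rho+\lambda|\ge c(|z|^\rho+\lambda)$. For $\operatorname{Re}z\ge0$ we have $\operatorname{Re}w\ge0$ and $|w|\le|z|$. Both scalar transforms are therefore bounded there by $C|z|^{\rho-1}/(|z|^\rho+\lambda)$. Plancherel's theorem applies on the imaginary axis and gives

$$\|m_\lambda\|_{L^2(0,\infty)}^2+\|\tilde m_\lambda\|_{L^2(0,\infty)}^2\le C\lambda^{-1/\rho}.\tag{4.2}$$

The resolvent identity gives

$$\hat F_1(z)=-z^{\rho-1}(I+z^\rho G_h)^{-1}D(I+z^\rho G)^{-1}.\tag{4.3}$$

By contour inversion, a bound $\|\hat u(z)\|\le A|z|^{a-1}$ in the sector implies $\|u^{(j)}(t)\|\le C_jAt^{-a-j}$. Thus $|m_\lambda^{(j)}(t)|\le C_jt^{-j}$ and $|m_\lambda(t)|\le C/(\lambda t^\rho)$. Moreover,

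$$\|F_1(t)\|_{\mathscr L(H)}\le Ch^2t^{-\rho},\qquad\|F_2(t)\|_{\mathscr L(H)}\le Ck/t,\qquad t>0.\tag{4.4}$$

The first bound follows from (4.3) and (2.4). For the second, (4.1) shows that $\tilde m_\lambda(t_n)=\mathbb Em_\lambda(\Gamma_n)$, where $\Gamma_n$ is gamma distributed with mean $t_n$ and variance $kt_n$. The first-order Taylor remainder of $m_\lambda$ at $t_n$ is at most $C(t-t_n)^2/t_n^2$ for all $t>0$. Hence $|\tilde m_\lambda(t_n)-m_\lambda(t_n)|\le Ck/t_n$. Between grid points use $|m_\lambda'(t)|\le C/t$.

For $u\in L^2(\mathbb R;H)$ write $\|u\|_{(s)}^2=\int_{\mathbb R}|\tau|^{2s}\|\hat u(i\tau)\|^2d\tau$.

**Lemma 4.1.** *Let $0<\beta\le1$, $s=\rho\beta/2$ and $|y|_{\beta-1/\rho}\le1$.*

*(i) We have $\|E(|\cdot|)y\|_{(0)}+\|E(|\cdot|)y\|_{(s)}\le C$. The same holds for $E_h$ if $\rho\beta\le1$.*

*(ii) We have $\|F_1y\|_{(0)}^2+\|F_1y\|_{L^2(T,\infty)}\le Ch^{2\beta}$. Unless $\rho=\beta=1$, also $\|F_1y\|_{(-s)}\le Ch^{2\beta}$.*

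*(iii) If $\rho\beta\le1$, then $\|F_2y\|_{(0)}^2+\|F_2y\|_{L^2(T,\infty)}+\|F_2y\|_{(-s)}\le Ck^{\rho\beta}$.*

*Proof.* (i) The Fourier transform of $m_\lambda(|\cdot|)$ is $2\operatorname{Re}\hat m_\lambda(i\tau)$. Since $\hat m_\lambda(z)=z^{-1}-\lambda z^{-1}(z^\rho+\lambda)^{-1}$, it is bounded by $C|\tau|^{-1}\min(|\tau|^\rho/\lambda,\lambda/|\tau|^\rho)$. Thus $\|m_\lambda(|\cdot|)\|_{(s)}^2\le C\lambda^{\beta-1/\rho}$. Now use (4.2) and (2.5).

We next treat the tails in (ii) and (iii). By (4.4) they are at most $Ch^2\|y\|$ and $Ck\|y\|$, respectively. By (4.2) and (2.5), both are at most $C|y|_{-1/\rho}$. Interpolation with parameter $\min(\rho\beta,1)\ge\beta$ proves the tail estimates.

(ii) Put $x=|\tau|^\rho$. For any $y$, the quantity $|\tau|^{1-\rho}\|\hat F_1(i\tau)y\|$ is at most a constant times each of

$$h^2\|y\|,\qquad h^2x^{-1}|y|_2,\qquad h|y|_{-1},\qquad x^{-1/2}|y|_{-1},\qquad x^{-1}\|y\|.$$

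The first three bounds come from (4.3) and (2.4). The last two come from estimating the two resolvents separately and using (2.5). Split the spectrum of $\Lambda$ into five sets according to which bound is smallest. This gives

$$\|\hat F_1(i\tau)y\|^2\le Ch^4|\tau|^{2\rho-2}\sum_jy_j^2\,\Psi(h^2x,h^2\lambda_j),\qquad\Psi(u,v)=\min\Big(1,\frac{v^2}{u^2},\frac1v,\frac1{uv},\frac1{u^2}\Big).$$

Let $s'\in\{0,s\}$ and $a=2-(1+2s')/\rho$. Then $a>0$, except when $\rho=\beta=1$ and $s'=s$. Also $a\ge\beta-1/\rho$ and $a+a'<2$, where $a'=(1/\rho-\beta)_+$. We claim that for $a>0$,

$$\int_0^\infty u^{a-1}\Psi(u,v)\,du\le Cv^{\beta-1/\rho}.$$

For $v\le1$, the first two entries of $\Psi$ give the bound $Cv^a$. For $v\ge1$, use $\Psi\le1/v$ on $u\le1$ and $\Psi\le v^{-a'}u^{a'-2}$ on $u\ge1$ to get $Cv^{-a'}$. This proves the claim. A change of variables now yields

$$\|F_1y\|_{(-s')}^2\le Ch^{4-2a}h^{2\beta-2/\rho}=Ch^{2\beta+4s'/\rho}.$$

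(iii) For $d=\tilde m_\lambda-m_\lambda$ we have

$$\hat d(z)=\frac{\lambda(w^\rho-z^\rho)}{z(z^\rho+\lambda)(w^\rho+\lambda)}.$$

If $z=i\tau$ and $|\tau|\le1/k$, then $|w|\asymp|\tau|$ and $|w^\rho-z^\rho|\le Ck|\tau|^{\rho+1}$. Hence $|\hat d|\le Ck\lambda|\tau|^\rho/(|\tau|^\rho+\lambda)^2$ in this range. For all $\tau$, $|\hat d|\le C/|\tau|$. Together with (4.2), this gives

$$\|d\|_{(0)}^2\le C\min(k,\lambda^{-1/\rho}),\qquad\|d\|_{(-1/2)}^2\le Ck^2.$$

Thus $\|d\|_{(0)}^2\le Ck^{\rho\beta}\lambda^{\beta-1/\rho}$, and Hölder's inequality gives $\|d\|_{(-s)}^2\le Ck^{2\rho\beta}\lambda^{\beta-1/\rho}$. Sum over the spectrum of $\Lambda_h$ and use (2.5). ∎

Write $\ell_h=\log(3+\log(1/h))$.

**Theorem 4.2.** *Let $1\le\rho<2$ and $\beta>0$. Assume (1.4), (2.2) with $r=2$, and $X_0\in L^2(\Omega;H)$. For every test function $g$,*

$$\big|\mathbb E\big(g(X^N)-g(X(T))\big)\big|\le C\begin{cases}h^2\ell_h^2+k,&\rho=\beta=1,\\ h^{2\min(\beta,1)}+k^{\min(\rho\beta,1)},&\text{otherwise.}\end{cases}$$

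*Proof.* Apply (3.1) to the pairs $(E,E_h)$ and $(E_h,E_{h,k})$. By (4.4), the initial value contributes $O(h^2+k)$. Lemma 4.1, with $\beta$ decreased if necessary, bounds $[F_1]^2$ and $[F_2]^2$. It remains to bound $\mathcal P$.

For $0<s<1$, the quantity $\|u\|_{(s)}^2$ is a constant multiple of $\iint\|u(t)-u(t')\|^2|t-t'|^{-1-2s}dt\,dt'$. Therefore $f=\Phi(E(|\cdot|)y)$ also satisfies the bound in Lemma 4.1(i). For $\beta\le1$ and $(\rho,\beta)\ne(1,1)$ we obtain

$$\Big|\int_0^T\langle f,F_1y\rangle\,dt\Big|\le\|f\|_{(s)}\|F_1y\|_{(-s)}+\|f\|_{L^2}\|F_1y\|_{L^2(T,\infty)}\le Ch^{2\beta}.$$

The same argument, with $\beta$ replaced by $\min(\beta,1/\rho)$, gives $\mathcal P(E_h,F_2)\le Ck^{\min(\rho\beta,1)}$ in all cases.

If $\beta>1$ and $\rho>1$, use the spatial result for $\beta=1$. If $\beta>1$ and $\rho=1$, put $\varepsilon=\min(\beta-1,1)/2$. Then (4.3) gives $\|\hat F_1(z)y\|\le Ch^2|z|^{-\varepsilon}$. Hence $\|F_1(t)y\|\le Ch^2t^{\varepsilon-1}$ and $\mathcal P(E,F_1)\le Ch^2$. The spatial estimate for $\rho=\beta=1$ is proved in the next subsection. ∎

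### 4.2 The heat equation with trace-class noise

For $w:[0,\infty)\to H$ and $a\in\{1,2\}$, let $\operatorname{var}_a(w)=\sup(\sum_i\|w(s_i)-w(s_{i-1})\|^a)^{1/a}$, taken over finite increasing sequences. An *averaging operator* is a finite sum

$$(\mathcal Mw)(s)=\sum_j\mathsf P_j\int_{[0,\infty)}w(s+t)\,\mathsf p_j(dt),$$

where the $\mathsf P_j$ are orthogonal projections with mutually orthogonal ranges and the $\mathsf p_j$ are probability measures. The next proof uses the Koch–Tataru decomposition into step functions; compare [10, Section 2].

**Lemma 4.3.** *Let $w$ be continuous and vanish at infinity. Suppose that $\operatorname{var}_2(w)\le1$ and $\operatorname{var}_1(w)\le n$, where $n\ge2$. Then $\operatorname{var}_2(\mathcal Mw)\le C\log n$ for every averaging operator, with an absolute constant $C$.*

*Proof.* Let $u$ be a step function with values $v_i$ on consecutive intervals. Orthogonality and Minkowski's inequality give

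$$\operatorname{var}_2(\mathcal Mu)^2\le\sum_j\operatorname{var}_2(\mathsf P_ju)^2\le4\sum_{i,j}\|\mathsf P_jv_i\|^2\le4\sum_i\|v_i\|^2.\tag{4.5}$$

For $m\ge0$, define a step function $w_m$ that starts at $w(0)$ and is reset to $w(t)$ whenever its distance from $w(t)$ reaches $2^{-m}$. There are at most $n_m=\min(4^m,2^mn)$ resets. The function $w_0$ has at most two values, of norm at most one. The difference $w_{m+1}-w_m$ has at most $3n_{m+1}$ steps, with values of norm at most $2^{1-m}$. Since $w_m\to w$ uniformly, (4.5) gives

$$\operatorname{var}_2(\mathcal Mw)\le C\sum_{m\ge0}\min\big(1,(2^{-m}n)^{1/2}\big)\le C\log n.\qquad∎$$

*End of the proof of Theorem 4.2.* Let $\rho=\beta=1$, and let $y$ be a finite combination of eigenfunctions with $\|y\|\le1$. Put $f(t)=\Phi(E(t+h^2)y)$. Since $\|E(\cdot+h^2)y-Ey\|_{L^2(0,\infty)}\le h$, Lemma 4.1(ii) gives

$$\int_0^T\langle\Phi(Ey),F_1y\rangle\,dt=\int_0^\infty\langle f,F_1y\rangle\,dt+O(h^2).$$

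The exponential law with mean $a\ge0$, read as $\delta_0$ when $a=0$, has Laplace transform $(1+az)^{-1}$. Define $\mathcal M_h$ by attaching this law to the eigenprojection of $G_h$ for the eigenvalue $a$. Define $\mathcal M$ in the same way from those eigenprojections of $G$ that do not annihilate $y$. Then (4.3) expresses $F_1y$ as a convolution, and

$$\int_0^\infty\langle f,F_1y\rangle\,dt=-\big\langle(\mathcal MD\mathcal M_hf)(0),y\big\rangle.\tag{4.6}$$

The eigenfunction expansion of $y$ shows that

$$\operatorname{var}_2(f)\le1,\qquad\int_s^\infty\|f'(t)\|^2dt\le\frac{Ce^{-\lambda_1s}}{s+h^2}.$$

By orthogonality and Minkowski's inequality, the second estimate also holds for $\mathcal M_hf$. Apply Cauchy–Schwarz on $[0,h^2]$ and on each interval $[2^ih^2,2^{i+1}h^2]$. This shows that $f$ and $\mathcal M_hf$ have total variation at most $C(1+\log(1/h))$.

Lemma 4.3 gives $\operatorname{var}_2(\mathcal M_hf)\le C\ell_h$. Since $\|D\|\le Ch^2$, a second application gives $\operatorname{var}_2(\mathcal MD\mathcal M_hf)\le Ch^2\ell_h^2$. This function vanishes at infinity, so the same bound holds for (4.6). ∎

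### 4.3 Optimality

Both examples below rest on the logarithmic growth of the triangular truncation of the Hilbert matrix; compare [15]. Hilbert's inequality states that the matrix with entries $a_{ji}=1/(j-i)$ and $a_{ii}=0$ has norm at most $\pi$.

**Theorem 4.4.** *Let $\rho=\beta=1$, $\mathcal O=(0,\pi)$ and $h=\pi/J$, with $J$ a large integer.*

*(i) For piecewise linear elements on the uniform grid, $\mathcal E(h,0)\ge ch^2\ell_h$.*

*(ii) There are spaces $S_h$ satisfying (2.2) and (2.3) with $r=2$ for which $\mathcal E(h,0)\ge ch^2\ell_h^2$.*

*Proof.* (i) We use the notation of the appendix. Let $n=\lfloor\frac12\log_2J\rfloor$, and for $1\le i\le n$ put $j_i=2^i$ and $\alpha_i=\mu_{j_i}^2$. Take

$$y=n^{-1/2}\sum_i\|\psi_{j_i}\|^2\varphi_{j_i},\qquad g(x)=\sum_{i,l}a_{li}\,\frac{\alpha_l(j_l+2J)^2}{j_l^2J^2}\,x_{j_i}x_{j_l+2J}.$$

Then $\|y\|+\|g''\|_\infty\le C$ and $g(E(t)y)=0$. Also $E_h(t)y=n^{-1/2}\sum_ie^{-\alpha_it}\psi_{j_i}$. Since $\alpha_i=4^i(1+o(1))$ uniformly in $i$,

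$$I(g,y)=\frac1{nJ^2}\sum_{i<l}\frac1{l-i}\,\frac{\alpha_l-\alpha_i}{\alpha_l+\alpha_i}\big(1-e^{-T(\alpha_i+\alpha_l)}\big)\ge ch^2\log n.$$

Lemma 3.2 gives the claim.

(ii) Let $n=\lfloor\sqrt{\log J}\rfloor$. For $1\le i\le n$, let $f_i=\varphi_{n^{2i}}$ and $f_i'=\varphi_{n^{2i+1}}$. Their eigenvalues $\alpha_i=n^{4i}$ and $\alpha_i'=n^{4i+2}$ are at most $J$. Let $\mathcal V$ be the span of these $2n$ functions.

Define $Uf_i=\sum_ja_{ji}f_j'$, with $U=0$ on the orthogonal complement of the $f_i$. Then $A=U+U^*$ has norm at most $\pi$, so $B=\pi I+A$ is nonnegative on $\mathcal V$. Choose an isometry $O$ from $\mathcal V$ into $\operatorname{span}\{\varphi_j:j>J^2\}$. Put $Z=h\Theta^{-1}OB^{1/2}\Lambda$ on $\mathcal V$ and $Z=0$ on $\mathcal V^\perp$, and set

$$S_h=\{v+Zv:v\in\operatorname{span}(\varphi_1,\dots,\varphi_J)\}.$$

Since $|Zv|_1\le Ch|v|_2$, (2.3) holds with $r=2$, and hence so does (2.2).

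For $v\in\mathcal V$, the Galerkin equations give $G_hv=u+Zu$, where $u\in\mathcal V$ solves $Gv-u=h^2B\Lambda u$. On $\mathcal V$ we have $\|h^2\Lambda B\|\le Ch$, so $\|\Lambda u-v\|\le Ch\|v\|$. Also $\|Zu\|\le Ch^3\|v\|$. Consequently

$$\|Dv-h^2Bv\|\le Ch^3\|v\|,\qquad v\in\mathcal V.$$

Furthermore, $\|(I+\alpha_iG_h)^{-1}-(I+\alpha_iG)^{-1}\|\le\alpha_i\|D\|\le Ch$.

Take $y=n^{-1/2}\sum_if_i$ and $g(x)=\frac12\langle Ax,x\rangle$. By Lemma 4.1(ii), (4.3) and the last two estimates,

$$\begin{aligned}I(g,y)&=n^{-1/2}\sum_i\langle Af_i,\hat F_1(\alpha_i)y\rangle+O(h^2)\\&=-\frac{h^2}n\sum_{i,j,l}a_{ji}a_{jl}\,\frac{\alpha_j'}{\alpha_j'+\alpha_i}\,\frac{\alpha_l}{\alpha_l+\alpha_i}+O(h^2).\end{aligned}$$

The terms with $l=i$ contribute $O(h^2)$. In the other nonzero terms, the two fractions equal $\mathbf 1_{j>i}$ and $\mathbf 1_{l>i}$ up to $O(n^{-2})$. Pairing $(u,v)$ with $(v,u)$ shows that

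$$-\sum_{\substack{1\le u,v\le m\\u\ne v}}\frac1{u(u-v)}=\sum_{1\le u<v\le m}\frac1{uv}\sim\tfrac12\log^2m.$$

With $u=j-i$, $v=l-i$ and $m=n-i$, we get $I(g,y)\ge ch^2\log^2n\ge ch^2\ell_h^2$. ∎

**Remark 4.5.** The exponents $2\beta$ and $\rho\beta$ cannot be increased either. Take $g(x)=\|x\|^2$, and let $y$ be an eigenfunction with large eigenvalue $\lambda$, normalized in $V$. Then $\int_0^T\|Ey\|^2dt\asymp\lambda^{-\beta}$. On the uniform grid $P_h\varphi_J=0$, so $\mathcal E(h,0)\ge ch^{2\beta}$. By (4.1), $\|\tilde m_\lambda\|_{L^2}^2\le Ck^{1-2\rho}\lambda^{-2}$. Choosing $\lambda k^\rho$ near a large constant gives $\mathcal E(0,k)\ge ck^{\rho\beta}$.

## 5 Application to the wave equation

### 5.1 The error estimate

Let $V=\dot H^{\beta-1}$ and $\mathcal H^\alpha=\dot H^\alpha\times\dot H^{\alpha-1}$. The initial value is $X_0=(X(0),\dot X(0))$. Let $R$ be a real rational function with $|R(i\theta)|\le1$ for $\theta\in\mathbb R$ and $R(i\theta)=e^{-i\theta}+O(|\theta|^{p+1})$ as $\theta\to0$, where $p\ge1$. The scheme of [14] is

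$$X^n=R(kA_h)\Big(X^{n-1}+\big(0,P_h(L(t_n)-L(t_{n-1}))\big)^\top\Big),\qquad A_h=\begin{pmatrix}0&-I\\\Lambda_h&0\end{pmatrix},$$

with $X^0=P_hX_0$. Its first component $X_1^N$ approximates $X(T)$. The exact, semidiscrete and fully discrete kernels are

$$K(t)=\Theta^{-1}\sin(t\Theta),\quad K_h(t)=\Theta_h^{-1}\sin(t\Theta_h)P_h,\quad K_{h,k}(t)=\Theta_h^{-1}\operatorname{Im}\big(R(-ik\Theta_h)^{\lceil t/k\rceil}\big)P_h.$$

Call $R$ *non-resonant* if $R(i\theta)\ne1$ for real $\theta\ne0$ and $R-1$ has at most a simple zero at infinity. Then, for each $\theta_*>0$,

$$|1-R(i\theta)|\ge c/|\theta|,\qquad|\theta|\ge\theta_*.\tag{5.1}$$

Backward Euler, Crank–Nicolson and the two-stage Gauss method are non-resonant. Put

$$\delta_\alpha=h^{\min(\alpha\frac q{q+1},\,r)},\qquad b=\min(\beta,1).$$

**Lemma 5.1.** *Let $\alpha\ge0$. Let $u$, $u_h$ and $u_{h,k}$ be the exact, semidiscrete and fully discrete displacements for $L=0$, with initial data $(v,w)$ of norm at most one in $\mathcal H^\alpha$. Then*

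$$\sup_{t\le T}\|u_h(t)-u(t)\|\le C\delta_\alpha,\qquad\|u_{h,k}(T)-u_h(T)\|\le C\big(\delta_\alpha+k^{\min(\alpha,2)\frac p{p+1}}\big).$$

We prove this in Subsection 5.3. For $q=r$ it is known [13]. The value $q=2r-2$ is the familiar order of the dispersion error [1]. Related degree-dependent estimates for rough data are obtained by frequency localization in [7], and sharp bounds for a difference scheme appear in [20].

**Theorem 5.2.** *Let $\beta>0$. Assume (1.4), (2.2) and $X_0\in L^2(\Omega;\mathcal H^{\beta+b})$. If $R$ is non-resonant, then for every test function $g$,*

$$\big|\mathbb E\big(g(X_1^N)-g(X(T))\big)\big|\le C\big(\delta_{\beta+b}+k^{\min(2\beta\frac p{p+1},\,1)}\big).$$

*Without non-resonance, the bound $C(\delta_{\beta+b}+k^b)$ holds.*

*Proof.* Apply (3.1) with $F=F_1+F_2$, where $F_1=K_h-K$ and $F_2=K_{h,k}-K_h$. Lemma 5.1 with $\alpha=\beta+b$ handles the initial value.

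Let $|y|_{\beta-1}\le1$ and $f=\Phi(K(\cdot)y)$. For $\omega\ge\sqrt{\lambda_1}$ we have $\|\sin(\omega\,\cdot)\|_{H^b(0,T)}\le C\omega^b$, so $\|Ky\|_{H^b(0,T;H)}\le C$. Composition with $\Phi$ increases neither the Slobodeckij norm nor the $H^1$-norm. Hence $\|f\|_{H^b(0,T;H)}\le C$.

For a bounded function $d$ on $[0,T]$, write $\mathcal Id(t)=\int_0^td(s)\,ds$. Then

$$\Big|\int_0^T\langle f,d\rangle\,dt\Big|\le C\|f\|_{H^b}\|d\|_\infty^{1-b}\|\mathcal Id\|_\infty^b.\tag{5.2}$$

This follows from Cauchy–Schwarz for $b=0$, from integration by parts for $b=1$, and from interpolation in between.

*The spatial error.* Lemma 5.1 gives $\|F_1y\|_\infty\le C\delta_\beta$. In particular, $[F_1]^2\le C\delta_{\beta+b}$. With $v=Gy\in\dot H^{\beta+1}$ we have

$$\mathcal I(F_1y)(t)=(I-\cos(t\Theta_h))\Pi_hv-(I-\cos(t\Theta))v.$$

By (2.2) and Lemma 5.1, this has norm at most $C\delta_{\beta+1}$. So (5.2) gives

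$$\mathcal P(K,F_1)\le C\delta_\beta^{1-b}\delta_{\beta+1}^b=C\delta_{\beta+b}.$$

For $\beta<1$ the last equality holds because $\beta+1<r$.

*The temporal error.* For an eigenvalue $\omega\ge\sqrt{\lambda_1}$ of $\Theta_h$, put $z=R(-ik\omega)$ and $d_\omega(t)=z^{\lceil t/k\rceil}-e^{i\omega t}$. Apply (5.2) to each coordinate in an eigenbasis of $\Theta_h$, and then use Cauchy–Schwarz and (2.5). This gives

$$[F_2]^2+\mathcal P(K,F_2)\le C\sup_\omega\Big(\omega^{-2b}\|d_\omega\|_\infty^2+\omega^{-b}\|d_\omega\|_\infty^{1-b}\|\mathcal Id_\omega\|_\infty^b\Big).\tag{5.3}$$

Always $\|d_\omega\|_\infty\le2$. For $z\ne1$,

$$\mathcal Id_\omega(t_n)=\frac{kz}{z-1}(z^n-1)-\frac{e^{i\omega t_n}-1}{i\omega}.\tag{5.4}$$

Between grid points, $\mathcal Id_\omega$ changes by at most $2k$.

Fix a small $\theta_*>0$. If $k\omega\le\theta_*$, then $kz/(z-1)=(i\omega)^{-1}+O(k)$. Telescoping gives $|z^n-e^{i\omega t_n}|\le C\min(1,k^p\omega^{p+1})$. Hence

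$$\|d_\omega\|_\infty+\omega\|\mathcal Id_\omega\|_\infty\le C\big(k\omega+\min(1,k^p\omega^{p+1})\big).$$

The expression in (5.3) is then at most

$$C\omega^{-2b}\big(k\omega+\min(1,k^p\omega^{p+1})\big)\le Ck^{\min(2b\frac p{p+1},\,1)}.$$

If $k\omega>\theta_*$, that expression is at most $Ck^b$. If $R$ is non-resonant, (5.1) and (5.4) give $\|\mathcal Id_\omega\|_\infty\le Ck^2\omega$, which improves the bound to $Ck^{2b}$. The theorem follows, since $\min(2b\frac p{p+1},1)=\min(2\beta\frac p{p+1},1)\ge b$. ∎

**Remark 5.3.** Suppose that $\beta>1$, $X_0\in L^2(\Omega;\mathcal H^{2\beta})$, $W=0$, and one of the conditions (1.6) holds. Then the error is $O(\delta_{2\beta}+k)$. Indeed, Lemma 5.1 gives $\|F_1(t)y\|\le C\delta_{2\beta}|y|_{2\beta-1}$. Under the second condition, insert this in Theorem 3.1. Under the first, use $|\Phi(z)|_\beta\le C|z|_\beta$ together with $|F_1(t)y|_{-\beta}\le C\delta_{2\beta}|y|_{\beta-1}$, which follows by symmetry and interpolation. Thus $r/(r+1)$ in (1.5) can be replaced by $q/(q+1)$ in this situation too.

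### 5.2 Optimality

**Theorem 5.4.** *Let $\mathcal O=(0,\pi)$, $T=1$ and $\beta>0$. Use the spline spaces of the appendix, for which $q=2r-2$, and let $p$ be the exact order of $R$. For all small $h=\pi/J$ and $k=1/N$,*

$$\mathcal E(h,0)\ge c\,\delta_{\beta+b},\qquad\mathcal E(0,k)\ge c\,k^{\min(2\beta\frac p{p+1},\,1)}.$$

*If $R-1$ has a simple zero $-i\theta_0$ with $\theta_0>0$, then $\mathcal E(0,k)\ge ck^b$.*

*Proof.* We apply Lemma 3.2 to four kinds of examples. In each, $|y|_{\beta-1}$ and $\|g''\|_\infty$ remain bounded.

*Step 1: two high modes.* In the spatial case, put $m=q$ and choose integers $j=j(J)$ such that

$$c_qj^{q+1}J^{-q}\to\pi,\qquad|\cos j|\ge1/3.$$

Of any two consecutive integers, one satisfies the second condition. By (A.1), $\mu_j-j\to\pi$ and $\mu_{3j}-3j\to3^{q+1}\pi$. Put $\kappa=i\pi$.

In the temporal case, put $m=p$ and $j=\lceil k^{-p/(p+1)}\rceil$. Define $\kappa\ne0$ by $\log R(-i\theta)=i\theta+\kappa\theta^{p+1}+O(\theta^{p+2})$. Stability gives $\operatorname{Re}\kappa\le0$.

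In both cases take $y=j^{1-\beta}(\varphi_j+3\varphi_{3j})$. Uniformly in $t\le1$, the coordinates $j$ and $3j$ of $j^\beta\tilde K(t)y$ are

$$\operatorname{Im}e^{(ij+\kappa)t}+o(1),\qquad\operatorname{Im}e^{(3ij+3^{m+1}\kappa)t}+o(1).$$

For $K$ the same holds with $\kappa=0$. Let $\phi\in C_c^\infty(\mathbb R^2)$ be even, with $\phi(u,v)=u^3v$ on $[-2,2]^2$. Put $g(x)=j^{-2\beta}\phi(j^\beta x_j,j^\beta x_{3j})$. The Riemann–Lebesgue lemma gives

$$j^{2\beta}I(g,y)\longrightarrow\frac18\int_0^1\Big(1-\operatorname{Re}e^{(3\bar\kappa+3^{m+1}\kappa)t}\Big)dt>0.$$

Hence $\mathcal E(h,0)\ge ch^{2\beta q/(q+1)}$ and $\mathcal E(0,k)\ge ck^{2\beta p/(p+1)}$.

*Step 2: one low and one high mode.* In the spatial case, keep the same $j$ and take $y=\varphi_1+j^{1-\beta}\varphi_j$ and $g(x)=x_1x_j$. For bounded $a$,

$$\int_0^1\sin(at)\sin(\mu t)\,dt=-\mu^{-1}\sin a\cos\mu+O(\mu^{-2}).$$

Since $\mu_1\to1$ and $\mu_j-j\to\pi$, we get $I(g,y)=j^{-\beta-1}(2\sin1\cos j+o(1))$. Thus $\mathcal E(h,0)\ge ch^{(\beta+1)q/(q+1)}$.

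*Step 3: the classical orders.* In space, $y=\varphi_1$ and $g(x)=x_1x_{2J+1}$ give

$$I(g,y)=(2J+1)^{-r}\Big(\int_0^1\sin^2t\,dt+o(1)\Big).$$

In time, fix $j$ and take $y=j\varphi_j$ and $g(x)=x_j^2$. Put $\kappa_1=\kappa$ if $p=1$, in which case $\kappa$ is real, and $\kappa_1=0$ otherwise. Then

$$I(g,y)=k\Big(\tfrac12\sin^2j+2\kappa_1j^2\int_0^1t\sin^2(jt)\,dt\Big)+O(k^2).$$

The bracket is nonzero for a sufficiently large fixed $j$. Steps 1–3 prove the first two assertions.

*Step 4: resonance.* By stability, $\log R(-i\theta)=ia(\theta-\theta_0)+O((\theta-\theta_0)^2)$ with real $a\ne0$. Choose the integer $j$ with $s=j-\theta_0/k\in[1,2)$. For $y=l\varphi_l+j^{1-\beta}\varphi_j$ and $g(x)=x_lx_j$,

$$I(g,y)=j^{-\beta}\Big(\int_0^1\sin(lt)\sin(ast)\,dt+O(k)\Big).$$

The functions $\sin(lt)$, $l\in\mathbb N$, span a dense subspace of $L^2(0,1)$. By compactness of $[1,2]$, we can choose $l$ from a fixed finite set so that the integral stays bounded away from zero. Hence $\mathcal E(0,k)\ge ck^\beta$. Together with Step 3, this proves the last assertion. ∎

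**Remark 5.5.** For $A$-stable $R$, the two temporal cases are exhaustive. A multiple zero of $R-1$ on the imaginary axis or at infinity would produce points in the right half-plane with $\operatorname{Re}R>1$. Resonance occurs for the three-stage Gauss method, with $\theta_0=\sqrt{60}$. Under (1.4) alone its weak order is therefore $\min(\beta,1)$, whereas Crank–Nicolson has order $\min(4\beta/3,1)$.

The examples in Theorem 5.4 vary with the mesh. The failure of (1.5) also occurs for a single equation within the setting of [14].

**Corollary 5.6.** *Let $1<\beta<2$, $T=1$ and $X_0=0$. Use uniform piecewise linear elements on $(0,\pi)$, with $h=\pi/J$ and $k=J^{-4}$. There are $y\in\dot H^{\beta-1}$ and a continuous quadratic form $g$ such that, for $L=L_0y$ with any $L_0$ as in Lemma 3.2, the weak error is not $O(h^a)$ for any $a>2(\beta+1)/3$. In particular, (1.5) fails.*

*Proof.* By (5.3), $[F_2]\le Ck^{1/2}\le Ch^2$. So the quadratic examples of Step 2 have fully discrete error at least $ch^{2(\beta+1)/3}$ in absolute value. This error is linear in $g$ and quadratic in $y$. Suppose that $h^{-2(\beta+1)/3}(\log J)\,I(g,y)$ were bounded in $J$ for every fixed pair $(g,y)$. Polarization and the uniform boundedness principle would make it uniformly bounded on bounded sets, a contradiction. ∎

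### 5.3 Proof of the deterministic estimate

*Proof of Lemma 5.1.* Put $M=h^{-q/(q+1)}$ and $\varepsilon=hM$. Then $\varepsilon^q=1/M$ and $\delta_\alpha=\max(M^{-\alpha},h^r)$. Since $q\ge r$, we may assume $\alpha\le r+1$. Let $P_h^{\le}$ be the orthogonal projection onto the spectral subspace $\{\Theta_h\le2M\}$.

*Step 1: the low frequencies of the Ritz error.* We show that

$$\|P_h^{\le}(I-\Pi_h)x\|\le Ch^r\varepsilon^{q-r}|x|_r.\tag{5.5}$$

For $q=r$ this follows from (2.2), so assume (2.3). Let $P^>$ be the spectral projection for $\{\Theta>4M\}$. Let $\eta$ and $\eta'$ be the maxima of $|D\chi|_1$ and $\|P^>\chi\|$ over the unit ball of the range of $P_h^\le$.

This range is invariant under $\Lambda_h$, and $\chi=G\Lambda_h\chi-D\Lambda_h\chi$. With (2.4) we obtain

$$\eta'\le\tfrac14\eta'+ChM^2\eta.$$

Splitting $\chi$ by $P^>$ and using (2.3) and (2.4) gives

$$\eta\le Ch^{r-1}M^{r-2}+Ch\eta'\le Ch\varepsilon^{r-2}+C\varepsilon^2\eta.$$

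Hence $\eta\le Ch\varepsilon^{r-2}$ for small $\varepsilon$. For the remaining values of $\varepsilon$, this follows from $\eta\le Ch$. Now (5.5) follows from (2.3) and the identity $\langle(I-\Pi_h)x,\chi\rangle=\langle(I-\Pi_h)x,D\chi\rangle_1$.

*Step 2: the semidiscrete error.* By (2.5), all three displacements are bounded by $\|v\|+|w|_{-1}$. The part of the data in $\{\Theta>M\}$ therefore contributes $O(M^{-\alpha})$. Assume now that the data lie in $\{\Theta\le M\}$. Then

$$h^r|u(t)|_r\le C\delta_\alpha,\qquad h^r(\varepsilon^{q-r}+M^{-1})\|(v,w)\|_{\mathcal H^{r+1}}\le2M^{-\alpha}.\tag{5.6}$$

Put $\varrho=(I-\Pi_h)u$. The function $u_h-\Pi_hu$ solves the semidiscrete wave equation with forcing $P_h\varrho''$ and initial data $(P_h\varrho(0),P_h\varrho'(0))$. Thus

$$u_h(t)-u(t)=-\varrho(t)+\cos(t\Theta_h)P_h\varrho(0)+\int_0^t\cos((t-s)\Theta_h)P_h\varrho'(s)\,ds.$$

The first two terms and the $P_h^\le$-part of the integral are $O(\delta_\alpha)$ by (2.2), (5.5) and (5.6).

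For the remaining part, write $u'(s)=\sum_\pm e^{\pm is\Theta}a_\pm$, where $|a_\pm|_r\le\|(v,w)\|_{\mathcal H^{r+1}}$. Equip $\{\Theta\le M\}$ with the norm $|\cdot|_r$. The operator $B=(P_h-P_h^\le)(I-\Pi_h)$ from this space to $H$ has norm at most $Ch^r$. For signs $\varsigma,\varsigma'$, put

$$Z=\sum_{j\ge0}(\varsigma\Theta_h)^{-j-1}B(\varsigma'\Theta)^j.$$

This is the standard series solution [6] of $\varsigma\Theta_hZ-\varsigma'Z\Theta=B$, and $\|Z\|\le Ch^r/M$. Moreover,

$$e^{i\varsigma(t-s)\Theta_h}Be^{i\varsigma's\Theta}=i\frac d{ds}\Big(e^{i\varsigma(t-s)\Theta_h}Ze^{i\varsigma's\Theta}\Big).$$

The remaining part of the integral is therefore at most $Ch^rM^{-1}\sum_\pm|a_\pm|_r\le C\delta_\alpha$.

*Step 3: the time discretization.* Put $M_k=k^{-p/(p+1)}$ and $d(\omega)=R(-ik\omega)^N-e^{i\omega T}$. Then $|d(\omega)|\le C\min(1,\omega/M_k)^2$, and

$$u_{h,k}(T)-u_h(T)=\operatorname{Re}d(\Theta_h)P_hv+\operatorname{Im}d(\Theta_h)\Theta_h^{-1}P_hw.$$

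Frequencies of the data above $\min(M,M_k)$ contribute $O(M^{-\alpha}+M_k^{-\alpha})$. For the remaining data, replace $P_h$ by $\Pi_h$. By (2.2), (5.5) and (5.6), this costs at most

$$C\big(\|\varrho(0)\|+\|P_h^\le\varrho'(0)\|+M^{-1}\|\varrho'(0)\|\big)\le C\delta_\alpha.$$

Finally, $\|\Lambda_h\Pi_hv\|\le|v|_2$ and $\|\Theta_h\Pi_hw\|\le|w|_1$. What is left is thus at most $CM_k^{-2}M_k^{(2-\alpha)_+}=CM_k^{-\min(\alpha,2)}$. ∎

## Appendix: Splines on a uniform grid

Let $\mathcal O=(0,\pi)$, $h=\pi/J$ and $\varphi_n(x)=\sqrt{2/\pi}\sin(nx)$ for $n\in\mathbb Z$. Define

$$\psi_j=\sum_{l\in\mathbb Z}\Big(\frac j{j+2Jl}\Big)^r\varphi_{j+2Jl},\qquad S_h=\operatorname{span}\{\psi_j:1\le j<J\}.$$

The $r$th derivative of $\psi_j$ has $2J$-periodic Fourier coefficients. Hence $\psi_j$ is a spline of degree $r-1$ with knots in $h\mathbb Z$. For $r=2$, counting dimensions shows that $S_h$ is the usual piecewise linear space.

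The $\psi_j$ have disjoint Fourier supports, so they are orthogonal in both $H$ and $\dot H^1$. Therefore

$$\Theta_h\psi_j=\mu_j\psi_j,\qquad\mu_j=\frac{|\psi_j|_1}{\|\psi_j\|},\qquad P_h\varphi_j=\frac{\psi_j}{\|\psi_j\|^2}.$$

Since $|j+2Jl|\ge J|l|$, we have $|\psi_j-\varphi_j|_1\le Cj(j/J)^{r-1}$. Approximating $v$ by $\sum_{j<J}v_j\psi_j$ proves (2.3).

Put $q=2r-2$ and $c_q=\sum_{l\ge1}(2l)^{-q}$. As $j/J\to0$, Parseval's identity gives

$$\|\psi_j\|^2=1+O((j/J)^{2r}),\qquad|\psi_j|_1^2=j^2\big(1+(2c_q+o(1))(j/J)^q\big).$$

Consequently,

$$\mu_j=j+(c_q+o(1))\,j^{q+1}J^{-q}.\tag{A.1}$$
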